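\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\etal}{et~al.}

\title{The Complexity of Optimal Plane Covering Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{plane covering path} for a finite point set is a simple polygonal path that contains all the points and may turn anywhere. Akitaya \etal\ (ESA 2025) asked whether a covering path with the fewest segments can be found in subexponential time. We determine the complexity of this problem. For $n$ points, the minimum number of segments can be computed in $2^{O(n)}$ time, up to a factor polynomial in the input length. Under the Exponential Time Hypothesis it cannot be computed in $2^{o(n)}$ time. The decision version is $\ER$-complete. Optimal paths may require coordinates with $2^{\Omega(n)}$ bits. In particular, contrary to an earlier assertion, they need not lie in the arrangement of lines spanned by the points.
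\end{abstract}

\section{Introduction}

How few straight pieces does it take to pass through a given set of points? The question is as old as the nine-dot puzzle, and it arises in motion planning whenever turning costs more than moving~\cite{Stein}. This paper is about the version in which the route may not meet itself.

Let $P$ be a set of $n$ points in the plane. A \emph{covering path} for $P$ is a polygonal path that contains $P$; its vertices are unrestricted. The path is \emph{plane} if it is simple: consecutive segments share only their common endpoint, and all other pairs of segments are disjoint. A plane covering path is \emph{optimal} if it has as few segments as possible.

Most work on plane covering paths concerns the worst case. Dumitrescu, Gerbner, Keszegh, and T\'oth~\cite{DGKT} showed that $(1-\varepsilon)n$ segments always suffice, for some $\varepsilon>0$. Biniaz~\cite{Biniaz} lowered this to $\lceil 21n/22\rceil$, and Akitaya \etal~\cite{Akitaya} to $\lceil 6n/7\rceil$. Much less is known about finding the optimum for a given set. Akitaya \etal\ state that a minimum covering path lies in the arrangement of the lines spanned by $P$, deduce an exponential-time algorithm, and ask for a faster one.

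\begin{question}\label{q}
Can an optimal plane covering path be computed in subexponential time?
\end{question}

One would expect a positive answer. A non-crossing structure has separators of size $O(\sqrt n)$, and these give $n^{O(\sqrt n)}$-time algorithms for many problems on planar point sets; see Marx and Miltzow~\cite{MM}.

\subsection{Our Contributions}

We answer Question~\ref{q} in the negative, assuming the Exponential Time Hypothesis (ETH), and give an algorithm that matches our lower bound. Throughout, input points are rational and $L$ is the length of the input.

\begin{itemize}
\item The number of segments of an optimal path can be computed in $2^{O(n)}L^{O(1)}$ time (Theorem~\ref{thm:alg}). Under ETH it cannot be computed in $2^{o(n)}L^{O(1)}$ time (Theorem~\ref{thm:hard}(b)).
\item Deciding whether $k$ segments suffice is complete for $\ER$, the class of problems that reduce in polynomial time to the existential theory of the reals (Theorem~\ref{thm:hard}(a)). Hence the problem is NP-hard, and it is not in NP unless $\mathrm{NP}=\ER$.
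\item There are point sets with $O(\log n)$-bit coordinates for which every optimal path has a coordinate that is irrational or has $2^{\Omega(n)}$ bits (Theorem~\ref{thm:hard}(c)). So the statement about the arrangement fails for plane paths. The bound $\lceil 6n/7\rceil$ of~\cite{Akitaya} does not depend on that statement.
\end{itemize}

\paragraph*{Ideas and relation to previous techniques.}
A segment that covers fewer than two points can move continuously. Since the path may not meet itself, such segments push against each other like levers. We build a machine of levers that checks polynomial inequalities. A separator cuts only a few levers, but the position of a single lever can carry $\Omega(n)$ bits. This is why separators do not give a subexponential algorithm.

The main difficulty is to force the machine with only $O(1)$ points per segment. The usual way to force a line is to put more than $k$ points on it. That would square the size of the instance and yield only a $2^{\Omega(\sqrt n)}$ bound. We use a global counting argument instead (Lemma~\ref{lem:rigid}). A second difficulty is that touching is forbidden, so all constraints are strict and no value can be copied exactly. We therefore compute with upper and lower bounds.

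Several ingredients come from earlier $\ER$-hardness proofs. Points that slide on segments serve as variables in~\cite{AAM,LMM}, and multiplication is obtained from inversion in~\cite{AAM}. Wires are crossed by means of addition in~\cite{DKMR,LMM}, and pieces that push one another transmit inequalities in~\cite{AMS}. Our algorithm counts the ways in which a short polygon can split a point set. Gordon~\cite{Gordon} used polygonal separators in a related way to bound the number of bends in drawings with fixed vertex locations.

\subsection{Related Problems and Results}

With crossings allowed, finding a minimum covering path is NP-hard~\cite{AMP}, and there is a logarithmic approximation~\cite{Stein}. Dumitrescu \etal~\cite{DGKT} asked about hardness for non-crossing paths through points in general position. Our instances contain collinear points, so that case remains open.

Covering points by $k$ non-crossing segments that need not form a path is NP-hard~\cite{Grelier} and solvable in $k^{O(k)}L^{O(1)}$ time~\cite{JPR,KN}. That problem is discrete, because each segment can be shortened until it ends at input points.

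Closer to our work is the problem of placing the vertices of a given polygon in given regions so that the polygon is simple. It is NP-hard~\cite{Loffler,HOS}, and van der Horst \etal~\cite{HOS} ask whether some of its variants are $\ER$-hard. There the order of the vertices and their regions are part of the input, whereas we must force both with points alone. Kostitsyna \etal~\cite{KLPS} study the bit complexity of minimum-link paths among obstacles and encode \textsc{Partition} in such paths.

\section{The Algorithm}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:alg}
The number of segments of an optimal plane covering path for $n$ points can be computed in $2^{O(n)}L^{O(1)}$ time.
\end{theorem}

\paragraph*{Preliminaries.}
We use three known facts.
\begin{itemize}
\item The plane triangulations with $N$ vertices can be listed in $2^{O(N)}$ time, since they have encodings with $O(N)$ bits~\cite{Turan}.
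\item The vertices of a planar graph with $m\ge2$ vertices and maximum degree three can be split into two sets of size at most $2m/3$ with $O(\sqrt m)$ edges between them. This follows from the planar separator theorem~\cite{LT}.
\item Whether a polynomial of constant degree in $N$ variables, with $B$-bit integer coefficients, has a real zero can be decided in $2^{O(N)}B^{O(1)}$ time~\cite{Renegar}.
\end{itemize}

We will guess a triangulation that contains the path, and then solve for the positions of its vertices. The costly part of the guess is which vertex goes to which point of $P$. The next lemma shows that only exponentially many assignments can occur.

Let $G$ be a plane triangulation. Call an injection $\iota\colon P\to V(G)$ \emph{realizable} if $G$ has a plane straight-line drawing, with the same outer face, in which $\iota(p)$ is drawn at $p$ for every $p\in P$.

\begin{lemma}\label{lem:list}
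If $G$ has $N\ge n$ vertices, then in $2^{O(N)}L^{O(1)}$ time one can list $2^{O(N)}$ injections that include all realizable ones.
\end{lemma}

\begin{proof}
Split the inner faces of $G$ recursively, using separators of the dual graph. This gives a binary tree whose nodes are sets $F$ of faces and whose leaves are single faces. A node of size $m$ has children of size at most $2m/3$, and $O(\sqrt m)$ edges of $G$ are \emph{cut} between them. Let $s(F)$ be the number of \emph{boundary edges} of $F$, that is, edges incident to exactly one face of $F$. We claim that
\begin{equation}\label{eq:sum}
\sum_{F}\ \sum_{F'\text{ child of }F} s(F')\log|F|=O(N).
\end{equation}
An edge that is cut at a node of size $m$ is a boundary edge of $O(\log m)$ nodes, so it contributes $O(\log^2m)$. The three outer edges contribute $O(\log^2N)$. Nodes with size in $[(3/2)^j,(3/2)^{j+1})$ are pairwise disjoint, so there are at most $2N(2/3)^j$ of them. Together the edges cut at these nodes contribute $O(N(2/3)^{j/2}(j+1)^2)$. Summing over $j$ gives~\eqref{eq:sum}.

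Assign every vertex of $G$ to an incident inner face. Fix a realizable $\iota$ and a corresponding drawing. Let $P_F$ be the set of points whose vertices are assigned to faces of $F$, so that $|P_F|\le3|F|$. Suppose that we know $P_F$, and let $F'$ be a child of $F$.

Consider a point $p\in P_F$ that is not an endpoint of a boundary edge of $F'$. Either all faces around $p$ belong to $F'$ or none does. Hence $p\in P_{F'}$ if and only if $p$ is above an odd number of boundary edges of $F'$. Here ``above an edge'' means above its line and within its half-open $x$-range.

The points of $P_F$ above an edge are cut out by a halfplane and a vertical slab. There are $O(|F|^4)$ such subsets of $P_F$, and they can be listed in polynomial time without knowing the drawing. The set $P_{F'}$ is the symmetric difference of at most $s(F')$ of them and at most $2s(F')$ singletons. This leaves $|F|^{O(s(F'))}$ candidates for $P_{F'}$.

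We try all candidates from the root downwards, discarding any branch in which $|P_F|>3|F|$ for some $F$. At a leaf there are at most six ways to map its points to its vertices. By~\eqref{eq:sum} the total number of outcomes is $2^{O(N)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $n\ge2$. An optimal path has at most $n-1$ segments. Subdivide it at the points of $P$, enclose it in a triangle, and triangulate. The result has $N\le2n+3$ vertices.

We therefore enumerate a plane triangulation $G$ with at most $2n+3$ vertices, a path $Q$ in $G$, a set of inner vertices of $Q$ that we declare \emph{straight}, and an injection from Lemma~\ref{lem:list} with image in $Q$. There are $2^{O(n)}$ choices. For each we test whether the vertices outside the image can be placed so that
\begin{itemize}
\item every inner face is a positively oriented triangle, and
\item every straight vertex is collinear with its two neighbors on $Q$.
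\end{itemize}
By the usual winding-number argument, the first condition holds exactly when the drawing is plane and has the given embedding. So if the test succeeds, $Q$ is drawn as a plane covering path that turns only at vertices that are not straight. Some choice succeeds with the optimal number of such vertices.

Each test is a system of $O(n)$ quadratic equations and strict inequalities in $O(n)$ variables. Replace each inequality $f>0$ by $fy^2-1=0$ with a new variable $y$, and add up the squares of all equations. This gives a single polynomial of degree at most eight, so the test takes $2^{O(n)}L^{O(1)}$ time.
\end{proof}

\section{The Lower Bounds}

The rest of the paper is devoted to the following theorem.

\begin{theorem}\label{thm:hard}
\begin{enumerate}
\item[\rm(a)] It is $\ER$-complete to decide whether a given point set has a plane covering path with at most $k$ segments.
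\item[\rm(b)] Unless ETH fails, this cannot be decided in $2^{o(n)}L^{O(1)}$ time.
\item[\rm(c)] For infinitely many $n$ there is a set $P$ of $n$ points with $O(\log n)$-bit rational coordinates with the following property. Every optimal plane covering path has a vertex with a coordinate that is irrational or needs $2^{\Omega(n)}$ bits. For large $n$, no optimal path lies in the union of the lines spanned by $P$.
\end{enumerate}
\end{theorem}

\paragraph*{Preliminaries.}
All three parts come from one reduction. A \emph{program} is a sequence of steps on real registers. A step does one of the following:
\begin{itemize}
\item it reads a new input into a register;
\item it sets $x\leftarrow cy$ for a nonzero rational constant $c$, or $x\leftarrow y+z$, or $x\leftarrow yz$;
\item it \emph{requires} that $x>0$.
\end{itemize}
Registers are written before they are used, so they hold polynomials in the inputs with no constant term. We insist that every required polynomial be homogeneous. An input vector is \emph{accepted} if it meets all requirements. Positive multiples of an accepted vector are then accepted too.

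\begin{proposition}\label{prop}
Given a program with $\ell$ steps, $w$ registers and $B$-bit constants, one can compute in polynomial time an integer $k$ and a set $P$ of $n=O(w^2\ell)$ points with $O(B+\log n)$-bit rational coordinates such that the following hold.
\begin{enumerate}
\item[\rm(i)] If some input is accepted, then $P$ has a plane covering path with $k$ segments.
\item[\rm(ii)] Every plane covering path for $P$ with at most $k$ segments determines an accepted input with entries in $(-1,1)$. Each entry is an affine function, with $O(B+\log n)$-bit rational coefficients, of the $y$-coordinates of two vertices at which the path turns.
\end{enumerate}
\end{proposition}

We turn the program into a planar network of inequalities (Section~\ref{sec:net}) and draw the network as a system of levers (Section~\ref{sec:temp}). We then force the drawing with points (Section~\ref{sec:force}). Theorem~\ref{thm:hard} is deduced in Section~\ref{sec:end}.

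\subsection{From Programs to Networks}\label{sec:net}

A \emph{gate} has \emph{in-ports} on its left and \emph{out-ports} on its right. The ports carry real values. The table lists the six types of gates and the values they allow, from top to bottom; $\xi$ and $\eta$ are arbitrary.
\begin{center}
\begin{tabular}{l|cccccc}
 & pass & copy & guess & test & drop & add\\\hline
in-ports & $\xi$ & $\xi$ & none & $\xi,-\xi$ & $\xi$ & $\xi,\eta$\\
out-ports & $\xi$ & $\xi,\xi$ & $\xi,-\xi$ & none & none & $\xi+\eta$
\end{tabular}
\end{center}

A \emph{network} is a sequence of nonempty columns, each a top-to-bottom list of gates. \emph{Wires} join the out-ports of each column, in order, to the in-ports of the next. Every port is on exactly one wire, and any two consecutive columns are joined by at least one wire. Each wire is labeled by a function $f$, which is either $z\mapsto cz$ for a rational $c>0$ (by default $c=1$) or one of
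\[
\varphi(z)=\frac{z}{1-z},\qquad \psi(z)=\frac{z}{1+z}.
\]
All labels are increasing on $(-1,1)$. A \emph{solution} gives every port a value in $(-1,1)$, as allowed by the table, so that each wire satisfies
\[
f(\text{value at its left end})<\text{value at its right end}.
\]

Gates other than pass gates, and wires labeled $\varphi$ or $\psi$, are \emph{special}. A network is \emph{sparse} if any two special items are at least six columns apart. The first and the last column always contain special gates, and these are not add gates.

\begin{lemma}\label{lem:net}
From a program one can build a sparse network with $O(w^2\ell)$ gates with two properties. If some input is accepted, the network has solutions with arbitrarily small values. In every solution, the values $\xi$ of certain fixed guess gates form an accepted input.
\end{lemma}

\begin{proof}
We build the network from left to right and keep a list of $O(w)$ current out-ports. An \emph{operation} applies one gate or one label to adjacent entries and sends the others through pass gates. We pad it with columns of pass gates to keep the network sparse. Thus an operation costs $O(w)$ gates.

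Say that a port \emph{dominates} $x$ if its value is at least $x$. In any solution, pass and copy gates preserve domination. An add gate turns ports that dominate $y$ and $z$ into one that dominates $y+z$. A label $f$ turns a port that dominates $x\in(-1,1)$ into one that dominates $f(x)$. A test gate applied to ports that dominate $y$ and $z$ certifies that $y+z<0$.

\emph{Swapping.} Let two adjacent ports dominate $y$ and $z$. Between them insert two guess gates, with values $(-\xi,\xi)$ and $(\eta,-\eta)$. Test a copy of $-\xi$ against the upper port and a copy of $-\eta$ against the lower port. This certifies $y<\xi$ and $z<\eta$, and leaves four ports that dominate $(-\xi,\xi,\eta,-\eta)$. Add the middle two, copy the sum, and add one copy to each neighbor. The two remaining ports dominate $(\eta,\xi)$, and hence $(z,y)$.

\emph{Registers.} We store a register $x$ as two ports that dominate $x$ and $-x$. Since all values are below $1$, this implies $|x|<1$. With copies and $O(w)$ swaps we can bring operands next to each other, and we drop ports that are overwritten. The steps are carried out as follows.
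\begin{itemize}
\item To read an input, use a guess gate.
\item To negate, swap the two ports. To scale by $c>0$, apply the label $cz$ to both. To add, use two add gates.
\item To require $x>0$, test two copies of the port that dominates $-x$.
\item To compute $\varphi(x)$, apply $\varphi$ to the first port and $\psi$ to the second. This works because $-\varphi(x)=\psi(-x)$. We compute $\psi(x)$ symmetrically.
\item To multiply, use the identities
\[
x^2=\psi\Big(\frac{\varphi(x)+\varphi(-x)}2\Big)\quad(|x|<1),\qquad yz=\frac{(y+z)^2-(y-z)^2}{4}.
\]
\end{itemize}
At the end we drop all ports. Each step takes $O(w)$ operations, which gives the size bound. By induction over the steps, in every solution the values guessed for the inputs meet all requirements.

Conversely, take an accepted input and scale it down until all numbers in the computation are as small as we like. Assign values from left to right, giving a slack of $\varepsilon$ to every wire that does not enter a test gate. In each swap, let $\xi$ and $\eta$ exceed the arriving values by a large enough constant multiple of $\varepsilon$. A test gate that receives values $y,z$ with $y+z<0$ is satisfied by $\xi=(y-z)/2$, so the tests inside swaps succeed. As $\varepsilon\to0$, the value of every out-port tends to the number it is meant to dominate. The requirements are strict, so their tests also succeed for small $\varepsilon$.
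\end{proof}

\subsection{From Networks to Levers}\label{sec:temp}

We draw a sparse network as a polygonal path, the \emph{template}; see Figure~\ref{fig}. Its edges are \emph{walls}, which will be pinned by points, and \emph{links}, which may move slightly. Each link is a \emph{bar} or a \emph{strut}. Below, ``short'' and ``narrow'' mean small enough to avoid everything drawn before.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.05,font=\small]
\draw[blue,thick] (-0.7,0.7)--(0.7,-0.7) (4.3,-0.7)--(5.7,0.7) (0,0)--(5,0);
\draw (0,0)--(0,0.45)--(5,0.45)--(5,0);
\draw (-0.7,0.7)--(-0.7,1.2) (0.7,-0.7)--(0.7,-1.2) (5.7,0.7)--(5.7,1.2) (4.3,-0.7)--(4.3,-1.2);
\fill (0.4,-0.4) circle (2pt) (4.6,-0.4) circle (2pt) (2.2,0) circle (2pt);
\node at (2.5,0.68) {back wall};
\node at (3.3,-0.22) {strut};
\node at (2.0,-0.3) {pivot};
\node at (-0.75,0.2) {bar};
\node at (1.1,-1.0) {rail};
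\node at (2.5,-2.4) {(a)};
\begin{scope}[xshift=9.6cm]
\draw[dotted] (0,0) circle (1.5);
\draw[blue,thick] (-1.4,1.4)--(1.4,-1.4) (0,0)--(2,0);
\draw (0,1.9)--(0,0);
\draw[dashed] (0,0)--(0,-1.9);
\draw (0.95,-1.9)--(-0.25,-0.3)--(0.35,-2.0);
\draw[red,line width=2.2pt] (0,0.6)--(0,1.0) (-0.19,-0.38)--(-0.058,-0.556) (0.11,-0.78)--(0.35,-1.1) (0.05,-1.15)--(0.14,-1.405);
\node at (0.2,0.2) {$v$};
\node at (-0.45,-0.25) {$u$};
\node at (0.17,-0.52) {$j$};
\node at (0.35,1.75) {rail};
\node at (0,-2.4) {(b)};
\end{scope}
\end{tikzpicture}
\caption{Links are blue and walls are black. (a) A strut between two bars; stoppers and bridges are omitted. (b) The disk around a tip $v$, with the apex $u$ of its stopper and four groups of points (red).}
\label{fig}
\end{figure}

\paragraph*{Bars.}
Draw column $i$ in the strip $iW<x<iW+1$. Each gate becomes a segment of slope close to $(-1)^i$, its \emph{bar}. The bars of a column have disjoint $y$-ranges, in the order of the gates. Each port becomes an interior point of the bar, called a \emph{tip}. The tips are distinct, and the in-ports keep their top-to-bottom order, as do the out-ports.

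On the bar of an add gate, the out-port lies between the in-ports; we call such a bar \emph{free}. On every other bar we mark an interior point, its \emph{pivot}. The ports with value $\xi$ lie on one side of the pivot, and the port with value $-\xi$, if there is one, lies on the other side.

\paragraph*{Struts.}
Each wire becomes the segment between its two tips, its \emph{strut}. Every strut also gets a pivot in its interior, chosen in Lemma~\ref{lem:cal}. We take $W$ so large that the struts are nearly horizontal, are pairwise disjoint, and meet bars only at their own tips. Since the slopes of the bars alternate, a strut lies above both of its bars or below both.

\paragraph*{Sliders and rails.}
Add two \emph{terminals}, one to the left of the first column and one to the right of the last. The endpoints of links and the two terminals are the \emph{sliders}. A bar contains at most five sliders.

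From each slider we draw a short vertical wall, its \emph{rail}. It goes up from the upper end of a bar and down from the lower end. From a tip it goes up if the strut lies above its bars, and down otherwise. There is one exception to verticality: at the left tip of a wire labeled $\varphi$ or $\psi$, the rail is slightly tilted.

\paragraph*{The snake.}
In each column, connect the rails of consecutive bars by a wall. Extend the column by one wall at each end, to points well above and well below all sliders. Connect consecutive columns by a wall, alternately at the top and at the bottom. Finally, connect the two remaining ends to the rails of the terminals, which point towards these ends. We call the walls added in this paragraph \emph{joints}. We now have one path through all bars, the \emph{snake}.

\paragraph*{Loops.}
Connect the far ends of the two rails of each strut by a \emph{back wall}, which closes a thin quadrilateral.

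Next, at each slider $v$, consider the \emph{extension} of its rail, the ray that continues the rail beyond $v$. Take a short narrow cone with apex $v$ around the extension. In it draw a triangle of walls that has one vertex at $v$ and the other two strictly on the same side of the extension. This triangle is the \emph{stopper} of $v$, the vertex at $v$ is its \emph{apex}, and the opposite side is its back wall. The quadrilaterals and the stoppers are the \emph{loops}.

\paragraph*{Bridges.}
The struts divide the space between two consecutive columns into \emph{cells}. The regions to the left of the first column and to the right of the last are cells too. The network is sparse, so each cell has constant complexity and contains $O(1)$ loops. Sparseness also implies that no two struts join the same two bars, so each cell has a joint on its boundary.

With its loops removed, a cell is still simply connected. We can therefore connect the back walls of its loops to one such joint by disjoint arcs with $O(1)$ edges each. Replace every arc by two parallel copies close to each other, made of walls, and delete the pieces of wall between their ends. This merges all loops into the snake.

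The resulting path from terminal to terminal is the template. It touches itself only where a tip lies on a bar and where an apex lies at a slider. Let $k$ be its number of edges, which is linear in the size of the network. The vertices that are neither sliders nor apexes are \emph{corners}. Sliders and corners are \emph{nodes}.

\paragraph*{General position.}
We ensure two conditions.
\begin{itemize}
\item[(G1)] Three nodes are collinear only if they are sliders on one bar.
\item[(G2)] A pivot lies on no line through two sliders other than the line of its own link.
\end{itemize}
We first choose the sliders one by one, with distinct $x$-coordinates, and then the pivots of the bars. Each choice avoids the lines spanned by earlier sliders, except for the line of its own bar. The tilts and the pivots of the struts are chosen in Lemma~\ref{lem:cal}. Finally we perturb the corners one by one. The far end of a rail moves along the line of that rail. Every corner avoids all other rail lines and all lines through two earlier nodes.

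\paragraph*{Motions.}
A \emph{motion} moves each slider along the line of its rail, and the links follow. It is \emph{legal} if every pivot remains on its link, and the end of each strut lies strictly on the same side of the bar as the rest of its rail.

For a tip $t$, the \emph{advance} $a_t$ is the vertical displacement of the bar at the original $x$-coordinate of $t$. We sign it so that it is positive when the bar moves to the right there.

\begin{lemma}\label{lem:cal}
One can choose the tilts, the pivots of the struts, and a scale $\lambda_t>0$ for each tip $t$, respecting {\rm(G1)} and {\rm(G2)}, so that the following holds when port $t$ is given the value $a_t/\lambda_t$. Every sufficiently small legal motion gives a solution of the network. Conversely, every sufficiently small solution comes from a legal motion, which tends to zero with the solution.
\end{lemma}

\begin{proof}
\emph{Bars.} The ends of a bar move vertically, so its advance is an arbitrary affine function of $x$. If the bar has a pivot at $x_0$, this function must vanish at $x_0$, and we put $\lambda_t=\lambda|x_t-x_0|$. If the bar is free, its tips satisfy $x_3=\mu x_1+(1-\mu)x_2$ with $0<\mu<1$, and we use the scales $\lambda/\mu$, $\lambda/(1-\mu)$ and $\lambda$. In both cases the possible values are exactly those in the table. The factor $\lambda>0$ of each bar is still at our disposal.

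\emph{Struts.} Consider a strut that lies above its bars; the other case is a mirror image. Apply a vertical shear and a translation so that the strut runs from $t=(0,0)$ to $t'=(h,0)$, with its pivot at $(p,0)$. The left bar now has slope $-m<0$, and the right bar has positive slope. Let the left rail have direction $(\kappa,1)$. Write $a=a_t$ and $a'=a_{t'}$.

If $\kappa\neq0$, the left bar is a pass gate. Let $q$ be the $x$-coordinate of its pivot, so that $0<|q|<1$. After the motion this bar lies on the line $y=-mx+a(1-x/q)$. If $\kappa=0$, only the height $a$ of the bar at $x=0$ matters, and the terms with $q$ below vanish.

Suppose that the left end of the strut moves to $(\kappa d,d)$. For small $d$, it is above the left bar if and only if
\[
a<\frac{(1+m\kappa)\,d}{1-\kappa d/q}.
\]
The strut passes through $(p,0)$, so its right end is at height $-gd/(1-\kappa d/p)$, where $g=(h-p)/p$. The right bar is at height $-a'$ there. Thus the right end is above its bar if and only if
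\[
\frac{g\,d}{1-\kappa d/p}<a'.
\]
Both fractions are increasing in $d$ and vanish at $d=0$. Eliminating $d$, we find that for small $a$ and $a'$ a small legal position of the strut exists if and only if
\begin{equation}\label{eq:strut}
\frac{\alpha a}{1+\beta a}<a',\qquad\text{where}\quad \alpha=\frac{g}{1+m\kappa},\quad \beta=\frac{\kappa\,(1/q-1/p)}{1+m\kappa}.
\end{equation}

For a wire labeled $\varphi$ or $\psi$, choose $p$ near $h/2$ so that (G2) holds. Then $1/q\ne1/p$. Choose a small $\kappa\neq0$ such that the line of the rail contains no other slider, with $\beta<0$ for $\varphi$ and $\beta>0$ for $\psi$. Fix the factors of the two bars so that $\lambda_t=1/|\beta|$ and $\lambda_{t'}=\alpha/|\beta|$. In terms of the values $z=a/\lambda_t$ and $z'=a'/\lambda_{t'}$, inequality~\eqref{eq:strut} reads $\varphi(z)<z'$ or $\psi(z)<z'$, as desired.

For a wire labeled $cz$ we have $\kappa=0$, and~\eqref{eq:strut} reads $ga<a'$. We place the pivot so that $g=c\lambda_{t'}/\lambda_t$, which turns this into $cz<z'$.

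It remains to ensure (G2) for these last pivots. By sparseness, every such wire has an end whose factor was not fixed above. Choose the remaining factors one by one. Once one end of a wire is fixed, each forbidden position of its pivot excludes one value of the factor at the other end. So only polynomially many values must be avoided.
\end{proof}

\subsection{From Levers to Points}\label{sec:force}

Around each node $v$ draw an open disk $D_v$ of radius $r$. Choose $r$ so small that:
\begin{itemize}
\item the disks are disjoint, and a line meets three disks only if their centers are collinear;
\item no pivot is within distance $2r$ of a wall;
\item a line that meets two slider disks contains a pivot only if the line through their centers does;
\item Lemma~\ref{lem:cal} applies to every legal motion that keeps the sliders in their disks.
\end{itemize}

Now move the apex of each stopper from its slider $v$ to a point $u\in D_v$ inside the cone, on the side of the extension opposite to the back wall. Take $u$ so close to $v$ that no new intersections of edges arise and both walls at $u$ cross the extension inside $D_v$. The wall that the extension meets first is the \emph{near side}, and we denote this crossing by $j$. The other wall at $u$ is the \emph{far side}; see Figure~\ref{fig}(b).

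Every wall has a corner as an endpoint. By (G1), the line of a wall therefore meets exactly two disks, namely those at its ends, and different walls have different lines. Moreover, no line meets more than five disks.

A \emph{group} is a set of $30$ points in the relative interior of a wall. The set $P$ consists of all pivots and of one group for each end of each wall, placed inside the disk at that end. The near side of a stopper gets two groups in $D_v$ instead of one: one strictly between $u$ and $j$, and one strictly beyond $j$.

\begin{lemma}\label{lem:rigid}
Every plane covering path $\delta$ for $P$ with at most $k$ segments is obtained from the template by a legal motion that keeps each slider in its disk.
\end{lemma}

\begin{proof}
Merge consecutive collinear segments of $\delta$. Call a segment \emph{fixed} if it lies on the line of a wall, and \emph{loose} otherwise. We count \emph{tokens}.
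\begin{itemize}
\item A fixed segment has one token for each of the two disks on its line. The token lies in that disk if the segment meets the disk.
\item A loose segment has two tokens, located at its endpoints.
\item Each of the two ends of $\delta$ is one more token.
\end{itemize}
There are at most $2k+2$ tokens. Suppose that a fixed segment has an endpoint in a disk $D$. Then this endpoint has a \emph{partner} token in $D$: either the token of the adjacent segment, or that of an end of $\delta$.

Give each corner disk a \emph{demand} of two and each slider disk a demand of four. A corner disk contains one vertex of the template and a slider disk contains two, so the total demand is exactly $2k+2$.

Call a disk \emph{crowded} if at least $30$ segments meet it. In a disk that is not crowded, every group has two points on a common segment, and this segment is fixed. We first show that such a disk $D$ contains at least as many tokens as it demands, and we describe the case of equality.

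\paragraph*{Case 1.} $D$ is a corner disk. Its two groups give fixed segments $\sigma$ and $\sigma'$, and so two tokens. Suppose that there are no others. If neither segment had an endpoint in $D$, they would cross at the corner. So one of them has an endpoint in $D$, and its partner must be the token of the other. Hence $\sigma$ and $\sigma'$ are joined at the corner.

\paragraph*{Case 2.} $D=D_v$ is a slider disk. Its four groups give a segment $\sigma$ along the rail, a segment $\tau'$ along the far side, and segments $\tau_1,\tau_2$ along the near side. We consider two subcases.
\begin{itemize}
\item $\tau_1\neq\tau_2$. These segments are collinear and hence disjoint. Their facing endpoints are two distinct points of $D$, both different from $u$. Neither can have $\tau'$ as its partner, and $\sigma$ can be a partner only at $j$. So $D$ contains a fifth token.
\item $\tau_1=\tau_2=\tau$. Then $j$ is interior to $\tau$, so $\sigma$ stops at a point $z_v\in D$ before it reaches $j$. The point $z_v$ lies on neither the line of $\tau$ nor that of $\tau'$, and no further wall line meets $D$. Its partner is therefore a fourth token, which belongs to a loose segment or to an end of $\delta$. Suppose that there are no others. The segment $\sigma$ meets neither of those two lines, so the argument of Case~1 shows that $\tau$ and $\tau'$ are joined at $u$.
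\end{itemize}

\paragraph*{No disk is crowded.} Let $c$ be the number of crowded disks. In every other disk, mark exactly as many tokens as it demands. This marks at least $2k+2-4c$ tokens.

Consider a segment that meets a crowded disk $D$ and has both of its tokens marked. It is not fixed, since it would then meet only the two disks that hold its tokens. So it is loose. Its endpoints lie in two different disks, because otherwise it would be contained in one disk. Thus it meets three disks, and by (G1) their centers lie on one bar.

The center of $D$ lies on at most one bar. The other disks of that bar hold at most $16$ marked tokens, so there are at most $8$ such segments. Hence at least $22$ of the segments that meet $D$ have an unmarked token. A segment meets at most five disks, so at least $22c/5$ tokens are unmarked. It follows that
\[
2k+2\ \ge\ (2k+2-4c)+\tfrac{22}{5}\,c,
\]
and therefore $c=0$.

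Consequently there are exactly $2k+2$ tokens, each lies in a disk, and each disk contains exactly its demand. In particular $\delta$ has $k$ segments, so nothing was merged. Every fixed segment meets both disks on its line. By the equality cases above, the fixed segments are precisely the walls of the template, except that the rail of each slider $v$ ends at $z_v$. Two of the points $z_v$ are the ends of $\delta$, and the loose segments match the others in pairs.

\paragraph*{The matching is the intended one.} No pivot lies on a fixed segment, so each pivot lies on a loose one. By (G2), this segment joins two sliders on the line of the pivot's link.

The line of a strut contains only its two tips. Hence all struts are present in $\delta$, and they use up all tips. The only sliders left on a bar are its two ends, so every bar with a pivot is present as well.

The remaining sliders are the terminals and the ends of free bars. Take two of them that are not the ends of one bar. By sparseness, three consecutive columns without add gates lie between them. Consider the part of the template from the top to the bottom of the middle one of these columns, including the loops bridged to it. It stays within the $x$-range of the three columns, and it runs from above all slider disks to below them. It consists of walls, struts, and bars with pivots, so $\delta$ contains it up to a displacement of $r$. A loose segment between our two sliders would cross it, so there is no such segment.

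Thus no loose segment ends at a terminal, and the terminals are the ends of $\delta$. Every other slider is matched, so the ends of each free bar are matched to each other.

We have shown that $\delta$ arises from a motion that keeps every pivot on its link. Finally, the rail at a tip is disjoint from the bar at that tip, so it ends strictly on its own side of the bar. The motion is legal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Suppose that some input is accepted. By Lemmas~\ref{lem:net} and~\ref{lem:cal}, the template has arbitrarily small legal motions. Since the apexes were moved, the template touches itself only at the tips, and a legal motion removes these contacts. A small enough motion creates no other intersection and keeps all groups covered. This proves~(i).

A path as in (ii) is a legal motion by Lemma~\ref{lem:rigid}. It gives a solution of the network by Lemma~\ref{lem:cal}, and an accepted input by Lemma~\ref{lem:net}. Each entry of this input is a scaled advance of the bar of a guess gate. It is therefore an affine function of the heights of the two ends of that bar.

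There are $O(1)$ points per edge of the template, so $n=O(w^2\ell)$. The construction has a constant number of stages. Within a stage, every number is obtained in one of three ways:
\begin{itemize}
\item by $O(1)$ arithmetic operations on numbers from earlier stages and constants of the program;
\item as a generic choice, which avoids polynomially many lines or values and can be taken from a grid of polynomial size (on the prescribed line, if there is one);
\item as a sufficiently small quantity, where each bound to be met is a constant-degree condition on $O(1)$ earlier numbers.
\end{itemize}
Hence all numbers have $O(B+\log n)$ bits and can be found in polynomial time.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{sec:end}

\paragraph*{Part (a).}
We may assume $k<n$. The existence of the path is then an existential statement of polynomial size about the coordinates of its vertices, so the problem is in $\ER$.

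For hardness we use the following theorem of Mn\"ev~\cite{Mnev}; see also~\cite{Shor,Matousek}. Given a sign $+$ or $-$ for every triple of indices, it is $\ER$-hard to decide whether there are points $(x_i,y_i)$ whose triples have these orientations. Each condition has the form
\[
\pm\big((x_j-x_i)(y_l-y_i)-(x_l-x_i)(y_j-y_i)\big)>0,
\]
which is strict and homogeneous. A program of polynomial size checks all of them, and Proposition~\ref{prop} applies.

\paragraph*{Part (b).}
By the sparsification lemma~\cite{IPZ}, ETH rules out a $2^{o(M)}$-time algorithm for 3-SAT formulas with $M$ variables and clauses in total. The textbook reduction~\cite{CLRS} turns such a formula into an instance of \textsc{Subset Sum} with $N=O(M)$ positive integers $a_1,\dots,a_N$ and a target $b$, each with $O(M)$ decimal digits. Let $A\ge\sum_i a_i$. Consider the program that reads $t,x_1,\dots,x_N$ and requires, for both signs,
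\begin{equation}\label{eq:ss}
t>0,\qquad t^2\pm4A\,x_i(t-x_i)>0\quad(1\le i\le N),\qquad t\pm2\Big(\sum_ia_ix_i-bt\Big)>0 .
\end{equation}
It can read the $x_i$ one at a time and keep a running sum. So it has $O(1)$ registers and $O(M)$ steps.

A subset with sum $b$ gives an accepted input with $t=1$ and $x_i\in\{0,1\}$. Conversely, in an accepted input each $y=x_i/t$ satisfies $|y(1-y)|<1/(4A)$. Since $\max(|y|,|1-y|)\ge1/2$, the number $y$ is at distance less than $1/(2A)$ from some $s_i\in\{0,1\}$. Then $|\sum_ia_is_i-b|<1/2+1/2$, and so $\sum_ia_is_i=b$.

Proposition~\ref{prop} gives an equivalent instance with $n=O(M)$ and $L=M^{O(1)}$. An algorithm with running time $2^{o(n)}L^{O(1)}$ would thus contradict ETH.

\paragraph*{Part (c).}
We use repeated squaring. Consider the program that reads $t,x_0,\dots,x_N$ and requires
\[
x_0>0,\qquad t-2x_0>0,\qquad x_i>0,\qquad x_{i-1}^2-tx_i>0\quad(1\le i\le N).
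\]
It has $O(1)$ registers and $O(N)$ steps, so $n=O(N)$. It accepts some input, so an optimal path has at most $k$ segments.

The accepted input determined by an optimal path has $t<1$, and hence $0<x_N<2^{-2^N}$. If $x_N$ is rational, its denominator has more than $2^N$ bits. By Proposition~\ref{prop}(ii), the path turns at a vertex whose $y$-coordinate is irrational or needs $2^{\Omega(n)}$ bits. Two distinct lines spanned by $P$ can meet only in a point with $O(\log n)$-bit coordinates. So for large $n$, one of the two segments at this vertex lies on no such line. This completes the proof of Theorem~\ref{thm:hard}.\qed

\begin{remark}\label{rem:small}
The instances in part (b) have long coordinates, but avoiding them costs only a logarithmic factor in the exponent. In the textbook reduction, the numbers $a_i$ and $b$ have $O(M)$ nonzero digits in total. Take $A=10^E\ge\max(b,\sum_ia_i)$ with $E=O(M)$, and multiply all requirements in~\eqref{eq:ss} except the first by $t^E$. For $j\le E$, the term $10^jt^E=(10t)^jt^{E-j}$ can be computed by repeated squaring in $O(\log M)$ steps. The program now has $O(M\log M)$ steps, $O(1)$ registers, and constants with $O(1)$ bits. Hence ETH rules out $2^{o(n/\log n)}$ time even for $O(\log n)$-bit rational coordinates.
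\end{remark}

\begin{remark}
Question~\ref{q} also has a negative answer if crossings are allowed, for a much simpler reason. The following argument combines ideas from~\cite{AMP,KPR}. Let $(H,s)$ be an instance of \textsc{Vertex Cover}; under ETH this problem needs time exponential in the number of vertices and edges~\cite{IPZ}.

For each vertex $v$ take generic lines $v^+$ and $v^-$ of positive and negative slope. For each edge $uv$ take the four points $u^\pm\cap v^\pm$. Add $2s-1$ vertical lines, alternately far to the right and far to the left, each with four generic points near the $x$-axis. No other line contains three of the points.

A vertex cover of size $s$ gives a covering path with $4s-1$ segments that alternates between the lines $v^\pm$ of the cover and the vertical lines. Conversely, suppose that $4s-1$ lines cover all points. Let $a$ of them be lines $v^\pm$, let $b\le 2s-1$ be among our vertical lines, and let $g$ be other lines. The first $a$ lines miss at most $2g-4(2s-1-b)$ of the points that come from edges. Pick a random sign for each vertex. Take every vertex whose signed line is used, and one endpoint of every edge whose signed point is missed. This is a vertex cover of expected size at most $(a+g)/2-(2s-1-b)\le(b+1)/2\le s$.
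\end{remark}

\section{Open Problems}

Our point sets contain many collinear triples. Is the problem still $\ER$-hard, or even NP-hard, for points in general position? For $O(\log n)$-bit coordinates, a logarithmic factor in the exponent separates Remark~\ref{rem:small} from Theorem~\ref{thm:alg}. Our reduction also distinguishes only between $k$ and $k+1$ segments, so it leaves open whether there is an approximation scheme. Finally, our results do not bear on the worst-case number of segments, whose leading constant remains unknown.

\end{document}
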